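\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}
\usepackage[hidelinks]{hyperref}

\def\w{\omega}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\Av}{\overline{O}}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{A short proof of the efficiency and fairness of\\ balanced trading mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{YZfull} show that balanced trading mechanisms remain individually rational, sd-efficient and, for suitable parameters, fair when agents may be indifferent between objects. We give a simpler, self-contained proof. One invariant of the procedure yields one inequality, from which all of these properties follow. In particular, sd-efficiency follows by adding up the supply of a single set of objects, with no appeal to improving cycles. Separately, we prove that the mechanisms always stop, a fact that the original analysis leaves implicit.
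\end{abstract}

\section{Introduction}\label{section:intro}

Trading mechanisms let agents exchange what they own for what they like better. The best known is the top trading cycle (TTC) mechanism \citep{SS1974}. Its efficiency is easy to explain: objects leave the market in rounds, and an agent can gain only by taking an object that left before she did. Matters are less transparent when endowments are fractional and preferences have ties. For fractional endowments, \citet{YZstrict} define balanced trading mechanisms (BTM), in which linear equations take the place of cycles. For ties, \citet{YZfull} allow an agent to put a received object back on the market whenever she likes some available object equally well. Their main result, Propositions 1 and 2 of that paper, is that every such mechanism is individually rational and sd-efficient, and that conditions on its parameters guarantee three fairness axioms.

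Their proof, the only one we know, has three parts. An induction over labeling rounds, with a case analysis of when each object was exhausted and received, shows that the set of available objects shrinks. Efficiency is then obtained by invoking the characterization of sd-efficiency by improving cycles and following a cycle, with separate cases for strict preferences and ties. Finally, individual rationality and each fairness axiom receive their own argument. This paper replaces the first part with a short invariant, removes cycles from the second, and derives the welfare comparisons in the second and third from the same inequality.

An example conveys the idea. Three agents each own one third of each of $a$, $b$ and $c$, and their preferences are $a\sim_1 b\succ_1 c$, $a\succ_2 c\succ_2 b$ and $b\succ_3 c\succ_3 a$. A BTM that treats them equally first distributes $a$ and $b$. Agent 1 gets $1/3$ of each, agent 2 gets $2/3$ of $a$, and agent 3 gets $2/3$ of $b$. Everyone strictly prefers what she now holds to the remaining object $c$, so everyone would be hurt by getting less than $2/3$ from $\{a,b\}$. There are only two units of these objects. Hence nobody can get more of them unless somebody is hurt.

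The general proof is the same. Our invariant says that an agent who holds an unavailable object strictly prefers it to every available one. Now fix an upper contour set of some agent, and look at the first step at which all of it is unavailable. Her final share of that set equals her consumption up to that step. Comparing this number with her endowment gives individual rationality. Comparing it with another agent's consumption bounds her envy. Adding up the supply of the unavailable objects gives efficiency. The complete argument consists of the first four proofs in the appendix, and it uses no outside result.

We also recover the two remaining propositions of \citet{YZfull}, on ordinal fairness and on dichotomous preferences, and we prove that every BTM stops within $|I||O|^2$ steps, where $I$ and $O$ are the sets of agents and objects. Two of the original statements need a small repair, without which they are false. The condition for equal treatment of equals must cover the demand weights, and the dichotomous model must include null objects. We give counterexamples where these points arise.

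Several ingredients come from earlier work. The mechanisms and the statements of Propositions \ref{prop:eff}--\ref{prop:dich} are due to \citet{YZfull}. Part (2) of our Lemma \ref{lemma:inv} is their Lemma 1, which we reprove. Measuring an agent's share of an upper contour set at the moment it runs out is how \citet{BM2001} prove that the probabilistic serial (PS) mechanism is envy-free, and Yu and Zhang use this device for bounded envy and ordinal fairness. The cycle characterization that we avoid is due to \citet{BM2001} and, with ties, to \citet{KS2006}. Our sets of unavailable objects play the role of the bottleneck sets of \citet{BM2004} and \citet{KS2006}, and the termination proof adapts the distance argument of \citet{EK1972}. What we add is the invariant and its use, together with that device, to prove efficiency of every BTM by counting. Extensions of TTC to ties, such as those of \citet{AM2011}, \citet{JM2012} and \citet{Kawase2026}, concern deterministic allocations and do not cover these mechanisms.

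Sections \ref{section:model} and \ref{section:BTM} recall the model and the mechanisms. Section \ref{section:property} states the two lemmas and the main result. Section \ref{section:house} turns to house allocation, and Section \ref{section:conclusion} concludes. All proofs are in the appendix.

\section{The exchange model}\label{section:model}

A \textbf{fractional endowment exchange} (FEE) economy has a finite set $I$ of agents and a finite set $O$ of objects. Agent $i$ has a complete and transitive preference $\succsim_i$ on $O$ and owns $\w_{i,o}\ge 0$ of object $o$. We write $\w_{i,X}=\sum_{o\in X}\w_{i,o}$ for $X\subseteq O$ and $\norm{\w_i}=\w_{i,O}$, and likewise for other matrices. Each agent has $\norm{\w_i}\le 1$. Objects that nobody owns are discarded.

\paragraph{Allocation} An \textbf{allocation} is a nonnegative matrix $p$ with the same row sums and column sums as $\w$. The \textbf{upper contour sets} of $i$ are the sets $U(\succsim_i,o)=\{o'\in O:o'\succsim_i o\}$. We write $p_i\succsim_i^{sd}p'_i$ if $p_{i,U}\ge p'_{i,U}$ for each upper contour set $U$ of $i$. An allocation $p$ is \textbf{individually rational} (IR) if $p_i\succsim^{sd}_i\w_i$ for all $i$. It is \textbf{sd-efficient} if there is no allocation $p'$ with $p'_i\succsim^{sd}_i p_i$ for all $i$ and $p'_{i,U}>p_{i,U}$ for some $i$ and some upper contour set $U$ of $i$. It satisfies
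\begin{itemize}
\item \textbf{equal treatment of equals} (ETE) if $p_i=p_j$ whenever $\w_i=\w_j$ and ${\succsim_i}={\succsim_j}$;
\item \textbf{equal-endowment no envy} (EENE) if $p_i\succsim^{sd}_i p_j$ whenever $\w_i=\w_j$;
\item \textbf{bounded envy} (BE) if $p_{j,U}-p_{i,U}\le\sum_{o\in O}\max\{\w_{j,o}-\w_{i,o},0\}$ for all $i,j$ and all upper contour sets $U$ of $i$.
\end{itemize}
A mechanism has one of these properties if its outcome has it in every economy.

\section{Balanced trading mechanisms}\label{section:BTM}

We restate the definition of \citet{YZfull}. Step $d$ begins with remaining endowments $\w(d)$ and holdings $p(d)$, where $\w(1)=\w$ and $p(1)=\mathbf 0$. Agent $i$ \textbf{holds} $o$ at step $d$ if $p_{i,o}(d)>0$. Let $O(d)$ be the set of objects that are still present in some remaining endowment. The step has three stages.

\begin{enumerate}
\item \textbf{Labeling.} Layer $0$ is $O(d)$. In round $k=1,2,\dots$, each agent who has labeled nothing in the earlier rounds of this step labels every object that she holds, that lies outside layers $0,\dots,k-1$, and that she ranks equal to some object in layer $k-1$. The objects labeled in round $k$ form layer $k$. The stage ends at the first empty layer. Let $\tilde O_i(d)$ be the set of objects labeled by $i$. The union $\Av(d)$ of the layers is the set of \textbf{available} objects, and $S(d)=O\setminus\Av(d)$ is the set of \textbf{unavailable} ones.

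\item \textbf{Pointing.} Let $I(d)$ consist of the agents with $\w_i(d)\ne\mathbf 0$ or $\tilde O_i(d)\ne\emptyset$. An agent's \textbf{favorites} are her best available objects. Each $i\in I(d)$ demands the set $A_i(d)$ of her favorites in the lowest layer that contains one.

\item \textbf{Trading.} Agent $i$'s offer $e_{i,o}$ of object $o$ is $\w_{i,o}(d)$ if $o\in O(d)$, is $p_{i,o}(d)$ if $o\in\tilde O_i(d)$, and is zero otherwise. For $i\in I(d)$ and $o\in\Av(d)$, the designer chooses supply weights $\lambda_{i,o}\ge0$ and demand weights $\gamma_{i,o}\ge 0$, which may vary with the step. They satisfy $\sum_i\lambda_{i,o}=1$ and $\sum_o\gamma_{i,o}=1$, with $\lambda_{i,o}>0$ only if $e_{i,o}>0$, and $\gamma_{i,o}>0$ only if $o\in A_i(d)$. Let $\mathbf x$ be the coordinatewise largest nonnegative solution of
\begin{equation}\label{eq:trade}
x_o=\sum_{i\in I(d)}\gamma_{i,o}x_i,\qquad x_i=\sum_{o\in\Av(d)}\lambda_{i,o}x_o,\qquad \lambda_{i,o}x_o\le e_{i,o}.
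\end{equation}
Agent $i$ gives up $\lambda_{i,o}x_o$ of each available $o$, out of her remaining endowment if $o\in O(d)$ and out of her holdings otherwise. She adds $\gamma_{i,o}x_i$ of $o$ to her holdings. This defines $\w(d+1)$ and $p(d+1)$.
\end{enumerate}

The mechanism stops on reaching a step $D$ with $O(D)=\emptyset$, at which no object is available. Its outcome is $p=p(D)$. Every rule for choosing the weights defines a BTM. An \textbf{Equal-BTM} is one in which the remaining owners of each $o\in O(d)$ have equal supply weights for $o$.

By \eqref{eq:trade}, the matrix $p(d)+\w(d)$ always has the row sums and column sums of $\w$. So $p$ is an allocation, and agent $i$'s \textbf{consumption} before step $d$,
\[
c_i(d)=\norm{p_i(d)}=\norm{\w_i}-\norm{\w_i(d)},
\]
is nondecreasing in $d$.

\section{Properties of BTM}\label{section:property}

We begin with the invariant.

\begin{lemma}\label{lemma:inv}
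In every BTM, the following hold for all $d$.
\begin{itemize}
\item[(1)] At step $d$, each agent weakly prefers every object she holds to every available object. The preference is strict if the object she holds is unavailable.
\item[(2)] If step $d$ is executed, then $\Av(d+1)\subseteq\Av(d)$.
\end{itemize}
\end{lemma}

Only available objects are traded, so part (2) says that \emph{holdings of unavailable objects are final}. The \textbf{closing step} of a set $U\subseteq O$ is the first $d$ with $U\subseteq S(d)$. It exists because $S(D)=O$.

\begin{lemma}\label{lemma:close}
Let $U$ be an upper contour set of agent $i$, let $d$ be its closing step, and let $S=S(d)$. Then every agent $j$ has
\[
p_{j,U}\le p_{j,S}\le c_j(d),
\]
and both inequalities are equalities for $j=i$.
\end{lemma}

The efficiency half of the main result follows at once.

\begin{proposition}\label{prop:eff}
Whatever the preferences and the weights, the outcome of a BTM is IR and sd-efficient.
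\end{proposition}

The fairness half uses three conditions on the weights.

\begin{definition}
Each condition below is required at every step $d$ and for all $i,j\in I(d)$.
\begin{itemize}
\item[(1)] \textbf{Stepwise ETE}: if $\w_i(d)=\w_j(d)$, $\tilde O_i(d)=\tilde O_j(d)$ and $A_i(d)=A_j(d)$, then $i$ and $j$ have the same supply weights and the same demand weights.
\item[(2)] \textbf{Stepwise equal-endowment equal treatment} (stepwise EEET): if $\w_i(d)=\w_j(d)$, then $\lambda_{i,o}=\lambda_{j,o}$ for all $o\in O(d)$.
\item[(3)] \textbf{Bounded advantage}: if $\w_{i,o}(d)\ge\w_{j,o}(d)>0$, then $\lambda_{i,o}\ge\lambda_{j,o}$ and $\lambda_{i,o}/\w_{i,o}(d)\le\lambda_{j,o}/\w_{j,o}(d)$.
\end{itemize}
\end{definition}

Conditions (2) and (3) are those of \citet{YZfull}, with the ratios in (3) rearranged. Their version of (1) mentions only the supply weights, but their proof tacitly uses equal demand weights as well, and this is necessary. Suppose that two agents each own half of $a$ and half of $b$, and that both are indifferent between the objects. With all supply weights equal to $1/2$ and $\gamma_{1,a}=\gamma_{2,b}=1$, agent 1 receives $a$ and agent 2 receives $b$, which violates ETE.

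\begin{proposition}\label{prop:fair}
For any BTM, (1) stepwise ETE implies ETE, (2) stepwise EEET implies EENE, and (3) bounded advantage implies BE.
\end{proposition}

Propositions \ref{prop:eff} and \ref{prop:fair} together are the main result. The two lemmas also give a sharper property in \textbf{simple} economies, where each agent owns at most one object. Let $F_i(a)=p_{i,U(\succsim_i,a)}$. An allocation $p$ satisfies \textbf{ordinal fairness} if, for any two owners $i,j$ of the same object with $\norm{\w_i}\le\norm{\w_j}$ and any $a\in O$,
\begin{itemize}
\item $p_{i,a}>0$ implies $F_i(a)\le F_j(a)$, and
\item $p_{j,a}>0$ implies that $F_j(a)\le F_i(a)$ or $F_i(a)=\norm{p_i}<F_j(a)$.
\end{itemize}

\begin{proposition}\label{prop:ordinal}
The outcome of any Equal-BTM in a simple economy satisfies ordinal fairness.
\end{proposition}

So far we have taken for granted, as \citet{YZfull} do, that the procedure has an outcome. With ties this is not obvious, since a step may use up only a labeled holding, and that holding may be replenished later. The next lemma fills the gap. Its proof uses Lemma \ref{lemma:inv}, which does not presuppose termination.

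\begin{lemma}\label{lemma:stop}
The largest solution of \eqref{eq:trade} always exists, and every BTM stops after at most $|I||O|^2$ steps.
\end{lemma}

\section{House allocation}\label{section:house}

In the house allocation model all agents have the same endowment. Under stepwise EEET they then consume equal net amounts at every step. With strict preferences nothing is ever labeled, and the procedure is PS. For general preferences, Propositions \ref{prop:eff} and \ref{prop:fair} give the following.

\begin{corollary}
In house allocation, the outcome of a BTM with stepwise EEET is sd-efficient and envy-free, that is, $p_i\succsim^{sd}_i p_j$ for all $i,j$.
\end{corollary}

\subsection{Dichotomous preferences}

Suppose that there is one unit of each object and that agent $i$ has two indifference classes, an acceptable set $C_i$ and its complement. Her utility is $u_i=p_{i,C_i}$. Write $C(Y)=\bigcup_{i\in Y}C_i$. Following \citet{YZfull}, we assume \textbf{shortage}: every nonempty $O'\subseteq C(I)$ meets the acceptable sets of more than $|O'|$ agents. We add null objects, acceptable to nobody, so that $|O|=|I|$ and every assignment has size one.\footnote{The original statement has no null objects, but they are needed. If three agents accept only $a$ and two accept only $b$, the egalitarian solution gives the last two agents $1/2$ each. Without null objects, every assignment has size $2/5$.}

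The \textbf{egalitarian solution} of \citet{BM2004} is the utility profile defined as follows. Start with $Y_0=\emptyset$. While $Y_{k-1}\ne I$, let $X_k$ be the largest nonempty $Y\subseteq I\setminus Y_{k-1}$ that minimizes $|C(Y)\setminus C(Y_{k-1})|/|Y|$. Give each member of $X_k$ the minimum value, and set $Y_k=Y_{k-1}\cup X_k$.

\begin{proposition}\label{prop:dich}
In this model, the utilities produced by any BTM with stepwise EEET are the egalitarian solution.
\end{proposition}

\section{Conclusion}\label{section:conclusion}

The welfare properties of BTM rest on one fact: whoever holds an unavailable object strictly prefers it to everything still on the market. The proofs of IR and sd-efficiency use only the labeling rule and the fact that agents trade one for one and acquire only favorites. They therefore apply to any terminating trading rule with these features, whether or not it is given by linear equations.

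\clearpage
\appendix
\section*{Appendix: Proofs}

\subsection*{The main result}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:inv}}]
At step 1 nobody holds anything. Suppose that (1) holds at step $d$. Agents acquire only favorites, so (1) remains true for the new holdings $p(d+1)$ and the old set $\Av(d)$. In particular, no agent now holds an object outside $\Av(d)$ that she ranks equal to one inside. The labeling at step $d+1$ starts from $O(d+1)\subseteq\Av(d)$, and therefore never leaves $\Av(d)$. This proves (2), and with it the weak preference in (1) at step $d+1$.

For strictness, let $i$ hold $a$ at step $d+1$ and rank it equal to an available object. We show that $a$ is available. By the weak preference, any available object that she ranks equal to one she holds is a favorite. So if layer $k$ is the lowest to contain a favorite of hers, she labels nothing in rounds $1,\dots,k$. In round $k+1$ she labels $a$, unless it is already in a layer.
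\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:close}}]
We have $U\subseteq S$, and holdings of $S$ are final at step $d$. Hence $p_{j,U}\le p_{j,S}=p_{j,S}(d)\le c_j(d)$. At each earlier step some object of $U$ was available, so $i$ acquired only objects of $U$. Hence $p_{i,U}=p_{i,U}(d)=c_i(d)$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:eff}}]
Take any $i$, $U$, $d$ and $S$ as in Lemma \ref{lemma:close}.

(IR) By step $d$, agent $i$ has given up all of her endowment of $U$. So $\w_{i,U}\le c_i(d)=p_{i,U}$.

(Sd-efficiency) Let $p'$ be an allocation with $p'_j\succsim^{sd}_j p_j$ for all $j$. Let $W_j\subseteq S$ be the set of objects that $j$ strictly prefers to every object outside $S$. It is empty or an upper contour set of $j$, and by Lemma \ref{lemma:inv} it contains every object of $S$ that she receives. Thus
\[
p_{j,S}=p_{j,W_j}\le p'_{j,W_j}\le p'_{j,S}\quad\text{for all }j.
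\]
Summed over $j$, both ends equal the total supply of $S$, so equality holds for every $j$. Therefore $p'_{i,U}\le p'_{i,S}=p_{i,S}=p_{i,U}$. As $i$ and $U$ were arbitrary, nobody gains from $p'$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:fair}}]
(1) Two agents with the same preferences who enter a step with the same remaining endowments and holdings label and demand the same objects. By stepwise ETE they make the same trade, so they enter the next step alike.

(2) and (3). Take $i$, $U$ and $d$ as in Lemma \ref{lemma:close}, and any agent $j$. With $g_o(t)=\w_{j,o}(t)-\w_{i,o}(t)$, the lemma gives
\begin{equation}\label{eq:envy}
p_{j,U}-p_{i,U}\le c_j(d)-c_i(d)=\sum_{o\in O}\big[g_o(1)-g_o(d)\big].
\end{equation}
Under stepwise EEET, equal remaining endowments stay equal, so the sum is zero when $\w_i=\w_j$. Under bounded advantage, the agent with more of $o$ left in her endowment gives up at least as much of it as the other. She also keeps at least as much, because she gives up no larger a fraction or the other has none. So $g_o(t+1)$ lies between $0$ and $g_o(t)$, and each term of the sum is at most $\max\{g_o(1),0\}$.
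\end{proof}

\subsection*{The supplementary results}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:ordinal}}]
The two owners supply equal amounts until $i$'s endowment runs out, so $c_i(t)=\min\{c_j(t),\norm{p_i}\}$ for all $t$. Let $t$ be the closing step of $\{a\}$. For any agent $k$, the closing step of $U(\succsim_k,a)$ is at least $t$. It equals $t$ if $p_{k,a}>0$, by Lemma \ref{lemma:inv}. Lemma \ref{lemma:close} then gives $F_k(a)\ge c_k(t)$, with equality if $p_{k,a}>0$. If $p_{i,a}>0$, we get $F_i(a)=c_i(t)\le c_j(t)\le F_j(a)$. If $p_{j,a}>0$, we get $F_i(a)\ge\min\{F_j(a),\norm{p_i}\}$, which is the second condition because $F_i(a)\le\norm{p_i}$.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Lemma \ref{lemma:stop}}]
Write the equations in \eqref{eq:trade} as $\mathbf x=M\mathbf x$, where $M$ is nonnegative and its columns sum to one. The coordinatewise maximum $\mathbf z$ of two solutions obeys the inequalities in \eqref{eq:trade} and satisfies $M\mathbf z\ge\mathbf z$. Since $M$ preserves coordinate sums, $M\mathbf z=\mathbf z$. The nonnegative solutions form a nonempty compact set, so one of them has maximal coordinate sum, and it is the largest. Every finite Markov chain has a stationary distribution, so $M$ has a nonzero nonnegative fixed vector. A small multiple of it could be added to the largest solution unless $\lambda_{i,o}x_o=e_{i,o}>0$ for some pair $(i,o)$. We say that the step \emph{empties} this pair. It suffices to show that each pair is emptied at most $|O|$ times.

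Let $\ell_d(o)$ be the layer of $o$ at step $d$, or $\infty$ if $o$ is unavailable. The pointing rule, the second paragraph of the proof of Lemma \ref{lemma:inv}, and the labeling rule give, respectively:
\begin{itemize}
\item[(a)] if $a\in A_i(d)$ and $b\sim_i a$, then $\ell_d(a)\le\ell_d(b)$;
\item[(b)] if $i$ holds $a$ at step $d$ and $b\sim_i a$, then $\ell_d(a)\le\ell_d(b)+1$;
\item[(c)] if $i$ labels $a$ at step $d$, then $\ell_d(a)=\ell_d(b)+1$ for some $b\sim_i a$.
\end{itemize}
We claim that $\ell_d(a)\le\ell_{d+1}(a)$, and argue by induction on the finite values of $\ell_{d+1}(a)$. The value $0$ is covered by $O(d+1)\subseteq O(d)$. Otherwise some $i$ labels $a$ at step $d+1$, and we take $b$ from (c). She held or demanded $a$ at step $d$, so (a) and (b) give $\ell_d(a)\le\ell_d(b)+1\le\ell_{d+1}(b)+1=\ell_{d+1}(a)$.

A pair $(i,a)$ is emptied at most once as an endowment. Suppose that it is emptied as a labeled holding at steps $d<d''$. By (a) and (c), $i$ does not demand $a$ while labeling it, so she acquires $a$ again at some step $d'$ strictly between the two. Taking $b$ from (c) at step $d''$, we obtain
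\[
\ell_{d''}(a)=\ell_{d''}(b)+1>\ell_{d'}(b)\ge\ell_{d'}(a)\ge\ell_d(a).
\]
Labeled objects lie in layers $1,\dots,|O|-1$, so the pair is emptied as a labeled holding at most $|O|-1$ times.
\end{proof}

\begin{proof}[\normalfont\textbf{Proof of Proposition \ref{prop:dich}}]
By stepwise EEET, all agents have the same consumption $c(d)$. By Lemma \ref{lemma:close}, $u_i=c(d_i)$, where $d_i$ is the closing step of $C_i$; this is trivial if $C_i=\emptyset$. Let $t_1<\dots<t_m$ be the distinct utilities. Here let $X_k$ denote the set of agents with utility $t_k$, and let $Y_k=X_1\cup\dots\cup X_k$. We show that these sets satisfy the recursion that defines the egalitarian solution.

We claim that if $t_k<1$, then all of $C(Y_k)$ goes to members of $Y_k$ who accept it. Let $d=\max_{i\in Y_k}d_i$. Then $C(Y_k)\subseteq S(d)$, and some object is available at step $d$ because $c(d)=t_k<1$. By Lemma \ref{lemma:inv}, an agent $j$ who receives an object of $S(d)$ strictly prefers it to every object of $\Av(d)$. So she accepts it and $C_j\subseteq S(d)$. Hence $u_j\le c(d)$ and $j\in Y_k$, which proves the claim.

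If $t_m=1$, the claim for $Y_{m-1}$ shows that each member of $X_m$ receives one unit from $O'=C(X_m)\setminus C(Y_{m-1})$, so $|O'|\ge|X_m|$. But only members of $X_m$ accept objects of $O'$, which contradicts shortage. The claim therefore applies to every $k$. For nonempty $Y\subseteq I\setminus Y_{k-1}$ it gives
\[
|C(Y)\setminus C(Y_{k-1})|\ge\sum_{i\in Y}u_i\ge t_k|Y|.
\]
The second inequality is strict unless $Y\subseteq X_k$. Both are equalities for $Y=X_k$, by the claim for $Y_k$ and $Y_{k-1}$. So the minimum ratio is $t_k$, and $X_k$ is the largest minimizer.
\end{proof}

\end{document}
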